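\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Non-existence of canonical morphisms of degree 7 and the sharp
bound for Galois canonical maps in Beauville's second case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the canonical map of a minimal surface of general type has
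degree $d$ onto a surface of positive geometric genus. Borisov, Rito and
Roulleau proved that $d\le8$. We show that $d\le6$ if the map is Galois,
that this bound is attained, and that $d\ne7$ if the map is a morphism,
Galois or not. We also determine all configurations of Du Val
singularities on quintics with a free action of $\Z/5$.
\end{abstract}

\section{Introduction}

How far can the canonical map of a surface of general type $T$ be from
birational? Beauville \cite{Be79} showed that a 2-dimensional canonical
image $\Sigma$ either has $p_g(\Sigma)=0$ or is a canonical surface with
$p_g(\Sigma)=p_g(T)$. In this second case he bounded the degree $d$ of
the map by 9. Examples are scarce. Degree 2 appears in
\cite{vdGZ,Be79,Ca}, degrees 3 and 5 in Tan's work \cite{Tan92}, and
degree 4 in Rito's \cite{Ri22}; see also the survey \cite{MLP}.
Borisov, Rito and Roulleau \cite{BRR} recently lowered the bound to 8.
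They proved that $d=9$ requires a quintic with 20 cusps, and that there
is no such quintic.

In this paper we study the next two degrees. Call the canonical map
\emph{Galois} if $\C(T)/\C(\Sigma)$ is a Galois extension; fixed
components and base points are allowed. For $T$ minimal we prove:
\begin{itemize}
\item If the canonical map is Galois, then $d\le6$, and this is optimal
(Theorem~\ref{thm:main}).
\item If $d=7$, then $T$ is regular, $\Sigma$ is a quintic with Du Val
singularities of total Milnor number at least 40, and the canonical map
is not a morphism (Theorem~\ref{thm:seven}).
\end{itemize}
We expect $d\le6$ to hold without any hypothesis, but we do not prove
this. Two cases remain open: non-Galois maps of degree 8, and non-Galois
maps of degree 7 with points of indeterminacy.

For $d=9$ all of Beauville's inequalities are equalities, so the map is
finite and unramified in codimension 1. For $d=7,8$ it may ramify along
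curves and contract curves of any genus. In Section~\ref{sec:seven} we
extend the Euler-number computation of \cite{BRR} to this situation, by
means of a local inequality valid for every fibre. For a morphism of
degree 7 the outcome is an even set of 8 nodes on a quintic, which is too
small by Beauville's theory of even sets \cite{Be80}. The Galois case is
treated in Section~\ref{sec:galois}. There we use the Lefschetz formulas,
as Peters \cite{Pe} did for automorphisms acting trivially on cohomology,
together with binary codes and a count on the dual graph of the branch
divisor.

Tan \cite{Tan03} proposed to obtain canonical covers from singular
Godeaux surfaces with fundamental group $\Z/5$. Such a surface can have 3
cusps \cite{Ri13} but not 4 \cite{BRR}. In Section~\ref{sec:godeaux} we
find all possible configurations: they are the root lattices
$\calR\subset E_8$ such that $E_8/\calR$ has cyclic torsion
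(Theorem~\ref{thm:godeaux}). The surfaces are obtained by deforming a
union of 5 planes 2-adically. The configuration $A_1+A_2+A_5$ shows that
the bound 6 is attained.

\medskip
\noindent\textbf{Notations and conventions.}
Varieties are complex and projective, except in
Section~\ref{sec:godeaux}, where 2-adic fields also occur. We write $e$
for the topological Euler number and $\mu_p$ for the Milnor number of a
Du Val point $p$. The invariants $p_g,q$ of a singular surface are those
of a resolution.

\section{Canonical maps of degree at least 7}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:galois}, $T$ is a minimal surface
of general type whose canonical map $\varphi$ has degree $d\ge7$ onto a
surface $\Sigma$ with $p_g(\Sigma)>0$. We denote by $S$ the minimal model
of $\Sigma$ and by $Y$ its canonical model.

\subsection{Numerical restrictions}

\begin{lemma}\label{lem:num}
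One has $p_g(T)=p_g(S)=4$, $q(S)=0$ and $q(T)\le1$. Either $Y=\Sigma$ is
a quintic, or $d=7$, $K_S^2=6$ and $Y$ is the normalization of $\Sigma$.
If $q(T)=1$, then $d=7$ and $K_S^2=5$.
\end{lemma}
\begin{proof}
By \cite[Th\'eor\`eme~3.1]{Be79}, $p_g(S)=p_g(T)=:p_g\ge4$ and $|K_S|$
maps $S$ birationally onto $\Sigma$. The inequalities of Castelnuovo and
Bogomolov--Miyaoka--Yau, and comparison of plurigenera, give
\[
d(3p_g-7)\le d\deg\Sigma\le dK_S^2\le K_T^2\le9\bigl(p_g+1-q(T)\bigr).
\]
Hence $p_g=4$ and $5\le\deg\Sigma\le K_S^2\le(45-9q(T))/d$. A quintic
which is a canonical surface with $p_g=4$ has only Du Val singularities
\cite[proof of Theorem~1, Step~3]{BRR}, and so is regular. Otherwise
$\deg\Sigma=K_S^2=6$. Then $|K_S|$ is base-point-free, $d=7$ and
$q(T)=0$.
\end{proof}

Write $|K_T|=F+|L|$, with $F$ the fixed part. If $F\ne0$ then $LF>0$, for
otherwise $K_TF=F^2<0$ by the index theorem. Let $\hT\to T$ be the
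minimal resolution of the base points of $|L|$, with multiplicities
$\nu_i\ge1$ and total exceptional divisors $E_i$. We obtain a morphism
$f:\hT\to Y$, and $K_{\hT}C\ge0$ for every curve $C$ contracted by $f$.
Put
\[
M=f^*K_Y,\qquad R=K_{\hT}-M=F+\sum(\nu_i+1)E_i,\qquad
B=f_*R=\sum b_jB_j.
\]
A general point of the irreducible curve $B_j$ has $d-b_j$ preimages.
Degrees of curves on $Y$ are taken with respect to $K_Y$. We have
\begin{equation}\label{eq:beta}
\beta:=K_T^2-dK_S^2=K_TF+LF+\sum\nu_i^2,\qquad
\deg B=LF+\sum\nu_i(\nu_i+1).
\end{equation}
The total Milnor number $\mu$ of $Y$ satisfies
\begin{equation}\label{eq:rank}
\mu\le h^{1,1}(S)-1=49-K_S^2\le44.
\end{equation}
Finally, if $T$ contains $n$ disjoint $(-2)$-curves, Miyaoka's inequality
$\frac32n\le e(T)-\frac13K_T^2$ \cite{Mi} reads
\begin{equation}\label{eq:miyaoka}
n\le\tfrac89\bigl(9\chi(\OO_T)-K_T^2\bigr).
\end{equation}

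\subsection{Even sets}

A set $I$ of $(-2)$-curves on a minimal surface of general type is
\emph{even} if its sum is divisible by 2 in the Picard group. Its dual
graph is a forest with even valences, so its members are disjoint. The
same holds for the union of two even sets, since two members which meet
would both lie in the symmetric difference. For nodal quintics the next
lemma comes from \cite{Be80}. We need it for all Du Val singularities.

\begin{lemma}\label{lem:even}
On the minimal resolution $S$ of a quintic with Du Val singularities, a
non-empty even set $I$ has at least 16 members. If $I$ is contained in a
set of 30 disjoint $(-2)$-curves, then $|I|=16$.
\end{lemma}
\begin{proof}
Let $2N$ be the class of the sum of $I$, and let $C\in|K_S|$ be a general
plane section. The preimage of $C$ in the associated double cover is
connected, so $N|_C$ has order exactly 2. In particular $h^0(\pm N)=0$.
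We have $\chi(K_S+N)=5-|I|/4$. If $|I|<16$, it follows that
$h^0(C,\OO_C(1)\otimes N)\ge2$. A divisor of degree 5 moving on the plane
quintic $C$ imposes dependent conditions on conics, so 4 of its points
are collinear. Thus $N|_C=\OO_C(P-P')$ for two distinct points, and $C$
is hyperelliptic, which is absurd.

The surface $S$ is simply connected with $b_2=53$, and 30 disjoint
$(-2)$-curves span an isotropic subspace of $H^2(S,\F_2)$. Their even
subsets therefore form a code of dimension at least $30-26=4$. The 15
nonzero words of a 4-dimensional subcode containing $I$ have total weight
at most $8\cdot30=15\cdot16$. Hence all of them have weight 16.
\end{proof}

\section{Non-existence of canonical morphisms of degree 7}\label{sec:seven}

In this section $d=7$.

\subsection{A local inequality}

For $p\in Y$ put
\[
m_p=e\bigl(f^{-1}(p)\bigr)+\sum_jb_j\mult_pB_j.
\]
Call a node $p$ \emph{special} if $f^{-1}(p)$ has 4 connected components,
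of local degrees $1,2,2,2$. Near the first one $f$ is the minimal
resolution of the node, so that component is a $(-2)$-curve disjoint from
$R$.

\begin{proposition}\label{prop:local}
If $p$ is a smooth point, then $m_p\ge7$. If $p$ is a special node, then
$m_p\ge5$. At every other singular point $m_p\ge7-\mu_p$, and the
inequality is strict at points of type $A_{5j-1}$.
\end{proposition}
\begin{proof}
\noindent\textit{Step 1: adjunction.}
Let $A$ be a connected component of $f^{-1}(p)$ with its reduced
structure, $k$ its local degree, and $c$ the number of curves in $A$.
Take a general $h\in\mathfrak m_p$. Near $A$ write
$\dv(h\circ f)=Z+\Gamma$, where $Z$ is compact and $\Gamma$ is reduced
without compact components. Compact curves are orthogonal to $Z+\Gamma$.
Hence $m_p=\sum_Am_A$, where
\[
m_A=e(A)+R(Z+\Gamma)=e(A)+K_{\hT}Z+R\Gamma.
\]
If $c=0$, then $m_A=1+R\Gamma$. If $c\ge1$, then $e(A)=1+c-b_1(A)$ and
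$b_1(A)\le2p_a(A)=2+K_{\hT}A+A^2$. Since $K_{\hT}(Z-A)\ge0$, we get
\begin{equation}\label{eq:basic}
m_A\ge c-1-A^2+R\Gamma.
\end{equation}
In all cases $m_A\ge1$.

Let $r$ be the number of branches of $\Gamma$ along $A$, and $\delta$ its
total delta invariant. If $\omega$ generates $\omega_Y$ at $p$, the
residue of $f^*(\omega/h)$ has total order $(R-Z)\Gamma-2\delta$ on the
normalization of $\Gamma$. This residue is the pullback of a generator of
the dualizing sheaf of $\{h=0\}$. That curve is smooth if $p$ is smooth,
and nodal if $p$ is of type $A_{n-1}$. Therefore
\begin{equation}\label{eq:residue}
R\Gamma=Z\Gamma+2\delta-r+
\begin{cases}k&\text{if $p$ is smooth},\\
0&\text{if $p$ is of type $A_{n-1}$, $n\ge2$}.\end{cases}
\end{equation}
We have $r\le A\Gamma\le Z\Gamma$ if $c\ge1$, and $r\le2\delta+1$ if
$c=0$. At a smooth point this gives $m_A\ge k$, whence $m_p\ge7$.

\medskip
\noindent\textit{Step 2: points of type $A_{n-1}$.}
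Choose functions with $\xi\eta=h^n$. Write
$\dv\xi=Z_\xi+n\Gamma_1$ and $\dv\eta=Z_\eta+n\Gamma_2$, where
$\Gamma=\Gamma_1+\Gamma_2$ and $s:=Z\Gamma_1\le Z\Gamma_2$. Since $\eta$
is a parameter on $\{\xi=h=0\}$, we have
$k=Z_\eta\Gamma_1+n\Gamma_1\Gamma_2$.

If $c=0$, then $m_A=2\delta-r+1$ is the Milnor number of $\Gamma$, which
is at least $2\Gamma_1\Gamma_2-1$. Thus
\begin{equation}\label{eq:czero}
n\mid k,\qquad m_A\ge 2k/n-1\qquad(c=0).
\end{equation}
Let $c\ge1$. As $h$ is general, $Z_\xi\ge Z$, so $Z_\eta\le(n-1)Z$ and
$k\le(n-1)s+n\delta$. With $A'=Z-A$, formulas \eqref{eq:basic} and
\eqref{eq:residue} give
\begin{equation}\label{eq:star}
m_A\ge c-1-A^2+A'\Gamma+2\delta.
\end{equation}
The number $-A^2+A'\Gamma=A\Gamma-A'^2$ is at least $1+A'\Gamma$ and at
least $A\Gamma$. So it exceeds $\frac12Z\Gamma\ge s$, and
\begin{equation}\label{eq:cpos}
m_A\ge c+s+2\delta\ge c+1+\lfloor k/n\rfloor\qquad(c\ge1).
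\end{equation}

\medskip
\noindent\textit{Step 3: discriminant groups.}
Let $\Lambda$ be the lattice spanned by the curves in $A$. Sending a Weil
divisor to the compact part of its numerical pullback defines a
homomorphism from the local class group $\Cl(Y,p)$ to $\Lambda^*/\Lambda$.
It multiplies the nondegenerate $\Q/\Z$-valued intersection form by $k$.
It is therefore injective when $k$ is prime to $|\Cl(Y,p)|$.

\medskip
\noindent\textit{Step 4: the singularities with $\mu_p\le5$.}
For $\mu_p\ge6$ the bound $m_p\ge1$ suffices. In the other cases we use
that the local degrees add up to 7.

\emph{Type $A_1$.} By \eqref{eq:cpos}, $m_A\ge k+1$ if $c\ge1$. By
\eqref{eq:czero}, $m_A\ge k/2$ if $c=0$, with equality only for $k=2$.
Some component has odd degree $k$, so $m_p\ge\frac72+\frac k2+1\ge5$.
Equality forces $p$ to be special.

\emph{Type $A_2$.} Always $m_A\ge\lfloor k/3\rfloor$. We claim that
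$m_A\ge3+\lfloor k/3\rfloor$ if $3\nmid k$. For $c\ge2$ this is
\eqref{eq:cpos}. For $c=1$ write $Z=aA$ and $w=-A^2$. Then $3\mid w$ by
Step~3, and \eqref{eq:star} reads $m_A\ge(a^2-a+1)w+2\delta$. So
$m_A\ge6$ unless $w=3$ and $a=1$. In that case $s=1$ and
$\lfloor k/3\rfloor\le\delta$. The claim follows, and gives $m_p\ge5$.

\emph{Types $A_3$ and $A_4$.} Some component has $k$ prime to $n$. If
$c=1$, then $m_A\ge-A^2\ge n$ by Step~3. If $c\ge2$, then
$m_A\ge3+\lfloor k/n\rfloor$, and either $k=7$ or there is another
component. Hence $m_p\ge4$.

\emph{Type $A_5$.} Some component has $c\ge1$, so $m_p\ge2$ by
\eqref{eq:cpos}.

\emph{Types $D_4$ and $D_5$.} Apply Step~3 to a component of odd degree.
For $D_4$, either $c\ge3$, or $c=2$ and the Gram matrix of $\Lambda$
vanishes modulo 2. So $m_p\ge3$ by \eqref{eq:basic}. For $D_5$, either
$c\ge2$ or $-A^2\ge4$, so $m_p\ge2$.
\end{proof}

\subsection{The Euler-number inequality}

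\begin{theorem}\label{thm:seven}
Let $T$ be a minimal surface of general type whose canonical map
$\varphi$ has degree 7 onto a surface $\Sigma$ with $p_g(\Sigma)>0$. Then
$q(T)=0$, the surface $\Sigma$ is a quintic with Du Val singularities of
total Milnor number at least 40, and $\varphi$ is not a morphism.
\end{theorem}
\begin{proof}
\noindent\textit{Step 1: the inequality.}
Let $\widetilde B_j$ be the normalization of $B_j$, and let $\kappa_j$ be
the sum of $\mult-1$ over all branches of $B_j$. Additivity of the Euler
number gives
\[
7e(Y)-e(\hT)=\sum_{p\in Y}(7-m_p)
+\sum_jb_j\bigl(e(\widetilde B_j)+\kappa_j\bigr),
\]
where almost all terms of the first sum vanish. The Hurwitz formula for a
general pencil in $|K_Y|$ gives
$e(\widetilde B_j)+\kappa_j\le2\deg B_j$. When $Y$ is a quintic, equality
holds only for lines. If $n_0$ is the number of special nodes,
Proposition~\ref{prop:local} and $e(S)=e(Y)+\mu$ yield
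\[
7e(S)-e(\hT)\le8\mu+n_0+2\deg B.
\]
By Noether's formula the left side is $360+12q(T)+K_{\hT}^2-M^2$, and
$K_{\hT}^2-M^2=2\deg B+R^2$. Hence
\begin{equation}\label{eq:euler}
8(45-\mu)+12q(T)\le n_0-R^2=n_0+LF-K_TF+\sum(\nu_i+1)^2.
\end{equation}

\medskip
\noindent\textit{Step 2: the invariants.}
Put $\beta_0=45-9q(T)-7K_S^2$. Special nodes give disjoint $(-2)$-curves
on $T$, so $n_0\le\frac89(\beta_0-\beta)$ by \eqref{eq:miyaoka}. Moreover
$-R^2\le4\beta$ by \eqref{eq:beta}. Thus the right side of
\eqref{eq:euler} is at most $4\beta_0$. If $q(T)=1$, then $\beta_0=1$. If
$K_S^2=6$, then $\beta_0=3$ and $\mu\le43$. Both cases contradict
\eqref{eq:euler}. So $q(T)=0$, $Y$ is a quintic, $\beta_0=10$ and
$\mu\ge40$.

From now on suppose that $\varphi$ is a morphism. Then \eqref{eq:euler}
and \eqref{eq:rank} give
\begin{equation}\label{eq:morphism}
8\le8(45-\mu)\le n_0+\beta-2K_TF.
\end{equation}

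\medskip
\noindent\textit{Step 3: there is no fixed part.}
Suppose that $F\ne0$. If $K_TF>0$, the right side of \eqref{eq:morphism}
is at most $10-2$. If $K_TF=0$, then $F$ contains a $(-2)$-curve disjoint
from the previous $n_0$ curves. So $n_0+1\le\frac89(10-\beta)<10-\beta$,
and the right side is again at most 8.

All the estimates of Step~1 are therefore equalities, and $\mu=44$. In
particular $Y$ has no point of type $A_{5j-1}$, and the divisor $B$,
which is nonzero by \eqref{eq:beta}, contains a line $\ell$. As $Y$ has
Picard number 1, we have $\ell^2=1/5$ on $Y$. This is impossible, because
all local class groups of $Y$ have order prime to 5.

\medskip
\noindent\textit{Step 4: an even set of 8 nodes.}
Now $F=0$, $\beta=0$ and $8\le n_0\le80/9$, so $n_0=8$. Every curve
contracted by $f$ is a $(-2)$-curve, and \eqref{eq:miyaoka} leaves no
room for a ninth disjoint one. Over the other singular points of $Y$, the
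map $f$ is thus finite and unramified in codimension 1. Their local
fundamental groups therefore have order 7. The monodromy at a special
node is a product of 3 transpositions. Hence the sign of the monodromy
defines a double cover of $S$ branched on exactly 8 $(-2)$-curves,
contrary to Lemma~\ref{lem:even}.
\end{proof}

\section{Galois canonical maps}\label{sec:galois}

Suppose that $\varphi$ is Galois with group $G$. Then $G$ acts
biregularly on $T$ and trivially on $H^0(K_T)$. Consequently a curve
fixed pointwise by a nontrivial element of $G$ lies in $F$. For $d=7,8$
we know that $q(T)=0$ and that $Y$ is a quintic. Every element of $G$
therefore has holomorphic Lefschetz number 5. We use the fixed point
formulas of \cite{AS}.

\subsection{Degree 8}

\begin{proposition}\label{prop:eight}
A canonical map of degree 8 in Beauville's second case is not Galois.
\end{proposition}
\begin{proof}
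Let $\sigma\in G$ be an involution, with $k$ isolated fixed points and
fixed divisor $C$. The holomorphic Lefschetz formula gives $k-K_TC=20$,
so the fixed locus has Euler number $20-C^2$. Since $b_1(T)=0$, this is
at most $e(T)=20-\beta$. On the other hand $K_TC\le K_TF\le\beta\le5$, so
the index theorem gives $\beta\le C^2\le25/40$. Thus $\beta=0$. By
\eqref{eq:beta}, $|K_T|$ is base-point-free and $B=0$. Nontrivial
elements of $G$ have only isolated fixed points, with Jacobian
determinant 1.

A fixed point of an element of order 8 contributes $1\pm\sqrt2/2$ to the
holomorphic Lefschetz number. Such terms cannot add up to 5. Hence $G$ is
not cyclic, and it has a quotient $(\Z/2)^2$.

The 3 corresponding double covers of $S$ are branched on even sets
$I_1,I_2,I_3$, each the symmetric difference of the other two. Being
intermediate between $T$ and $S$, these covers have $p_g=4$ and $q=0$.
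Their holomorphic Euler characteristic is $10-|I_j|/4$, so $|I_j|=20$.
Then $I_1\cup I_2$ consists of 30 disjoint curves, contrary to
Lemma~\ref{lem:even}.
\end{proof}

\subsection{Degree 7}

\begin{proposition}\label{prop:galseven}
A canonical map of degree 7 in Beauville's second case is not Galois.
\end{proposition}
\begin{proof}
\noindent\textit{Step 1: the case $F=0$.}
The fixed points of $G=\Z/7$ are isolated. For each type $\frac17(1,a)$
the table gives the sum of the Lefschetz contributions
$(1-\zeta)^{-1}(1-\zeta^a)^{-1}$ over the 6 nontrivial elements. It also
gives the ideal generated by the coefficients of the invariant 2-forms,
and the multiplicity of that ideal.
\[
\begin{array}{c|cccc}
a&6&3&2&1\\\hline
\text{contribution}&4&2&1&-1\\
\text{ideal}&(1)&(x^3,y)&(x^2,y)^2&(x,y)^5\\
\text{multiplicity}&0&3&8&25
\end{array}
\]
If there are $k_a$ points of type $a$, then
$3k_3+8k_2+25k_1\le\beta\le10$. So $k_1=0$ and $4k_6+2k_3+k_2=30$. It
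follows that
\[
7e(T/G)=25-\beta+6(k_6+k_3+k_2)=70-\beta+3k_3+\tfrac92k_2\le70.
\]
This is impossible, since $e(T/G)=2+b_2(T/G)\ge2+2p_g(T)+1=11$.

\medskip
\noindent\textit{Step 2: if $F\ne0$, the branch curve is a pair of lines.}
Let $l$ be the degree of $B_{\rm red}$, so $\deg B=6l$. By
\eqref{eq:beta}, $l\ge1$ and
\[
20-6l\ge2\beta-6l=2K_TF+LF+\sum\nu_i(\nu_i-1)>0.
\]
If $l=3$, then $K_TF=0$ and $K_T^2=45$, contradicting \eqref{eq:miyaoka}.
So $l\le2$. The $l$ local monodromies on a general plane section are
nonzero and add up to zero in $G$. They agree at points of the same
component of $B$. Hence $B_{\rm red}$ is the union of two lines
$\ell,\ell'$.

\medskip
\noindent\textit{Step 3: the branch graph.}
The branch divisor $\sum D_i$ on $S$ consists of the two lines, which are
$(-3)$-curves, and of some number $v$ of $(-2)$-curves. It has normal
crossings, because a line meets a fundamental cycle at most once, and
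blowing up a point separates the lines through it. The cover is given by
a divisor $\sum a_iD_i$ divisible by 7, with $7\nmid a_i$. Intersecting
with $D_i$, we get
\begin{equation}\label{eq:harmonic}
\sum_{D_j\text{ adjacent to }D_i}a_j/a_i\equiv-D_i^2\pmod7.
\end{equation}
For $1\le k\le6$ put $N_k=\sum\{ka_i/7\}D_i$, where braces denote
fractional parts. Then $K_SN_k=1$, and the formula for abelian covers
\cite{Pa} gives $5=\chi(\OO_T)=35+\frac12\sum_k(N_k^2+1)$.

Give the edge $D_iD_j$ of the dual graph the weight
$w=7\sum_k\{ka_i/7\}\{ka_j/7\}$. Explicitly,
\[
\begin{array}{c|cccccc}
a_j/a_i\bmod7&1&2&3&4&5&6\\\hline
w&13&11&10&11&10&8.
\end{array}
\]
The equation for $\chi(\OO_T)$ becomes $13v-\sum w=192$. Equivalently,
\begin{equation}\label{eq:graph}
\tfrac{14}3\rho+\Delta=\tfrac{40}3,\qquad\text{where }\
\rho=44-v,\quad\Delta=\sum w-\tfrac{25}3v.
\end{equation}
Let $Y'$ be the surface obtained by contracting these $v$ curves. Its
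Picard number is at most $\rho+1$.

Consider a connected component $Q$ of the contracted locus, with $\mu_Q$
curves, meeting $t$ of the lines. Let $\Delta_Q$ be the contribution to
$\Delta$ of its vertices and of the edges incident to them. If $t=0$,
then \eqref{eq:harmonic} forces $Q=A_6$, with labels proportional to
$1,\ldots,6$, and $\Delta_Q=0$.

In general, \eqref{eq:harmonic} shows that the weights at a $(-2)$-vertex
of valence $u$ add up to at least $7u+4$. Indeed, the sum is at least
$11,18,25$ for $u=1,2,3$, and always at least $8u$. Summing over $Q$, the
incident edges have total weight at least $9\mu_Q-7+\frac{15}2t$. Hence
\[
\Delta_Q\ge\tfrac23\mu_Q+1\quad(t=1),\qquad
\Delta_Q\ge\tfrac23\mu_Q+8\quad(t=2).
\]
We regard an edge between the two lines as a component with $t=2$ and
$\mu_Q=0$. Finally, a line meets $Q$ in a curve of multiplicity 1 in the
fundamental cycle. By the inverse Cartan matrices, contracting $Q$ raises
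its self-intersection by at most $(\mu_Q+1)/4$.

\medskip
\noindent\textit{Step 4: the contradiction.}
Suppose that the lines meet on $Y'$, and let $Q_0$ be the component with
$t=2$. By \eqref{eq:graph},
\[
\tfrac{14}3\rho+\tfrac23\mu_{Q_0}
+\sum_{t=1}\bigl(\tfrac23\mu_Q+1\bigr)\le\tfrac{16}3.
\]
So $\ell^2\le-3+\frac94<0$ on $Y'$, and $\rho=1$. The inequality now
shows that $\mu_{Q_0}\le1$ and that no component has $t=1$. But then
$\ell,\ell'$ span a negative definite plane on $Y'$, which requires
$\rho\ge2$.

Suppose that the lines are disjoint on $Y'$. By \eqref{eq:harmonic}, each
line meets some component, and it cannot meet just one component of type
$A_1$. The components on each line thus contribute at least $\frac73$ to
$\Delta$, and $\rho\le1$. Hence one line has nonnegative square on $Y'$.
Along it $\sum(\mu_Q+1)\ge12$, so its components contribute more than 8.
Then $\Delta>\frac{31}3$ and $\rho=0$. This is absurd, because any two
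curves meet on a surface of Picard number 1.
\end{proof}

\section{Quintics with a free action of $\Z/5$}\label{sec:godeaux}

Let $Y$ be a quintic with Du Val singularities on which $\Z/5$ acts
freely. The minimal resolution $S_0$ of the quotient $Y_0$ is a Godeaux
surface, and $\Pic S_0$ has torsion $\Z/5$. Modulo torsion,
$K_{S_0}^\perp$ is the negative definite lattice $E_8$. The exceptional
curves span a root lattice $\calR\subset E_8$, which we call the
\emph{type} of $Y_0$.

\begin{theorem}\label{thm:godeaux}
A root lattice $\calR$ is the type of such a surface $Y_0$ if and only if
it has an embedding in $E_8$ for which the torsion subgroup of
$E_8/\calR$ is cyclic.
\end{theorem}

In the next two subsections we fix such an embedding. We assign the
weights $1,15,10,6$ to the variables $t,x,y,z$.

\subsection{An affine model}

The following lemma is an integral version of the classical period
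construction for rational surfaces with an anticanonical cycle \cite{Lo}.

\begin{lemma}\label{lem:model}
Over the ring of integers $\OO$ of some finite extension of $\Q_2$, there
is a polynomial
\[
W=xyz+x^2+y^3+z^5+(\text{terms of weight}\le25)
\]
such that the singular points of $\{W=0\}$ over $\overline\Q_2$ have
integral coordinates and form the configuration $\calR$.
\end{lemma}
\begin{proof}
For suitable $\OO$ there is a homomorphism $\psi:E_8\to\OO^\times$ with
kernel $\calR$. Let $C\subset\PP^2_\OO$ be the nodal cubic $x^2+xy=y^3$,
whose smooth locus is $\mathbb G_m$. Blow up successively 8 sections of
this locus, on the strict transforms of $C$. After enlarging $\OO$, we
can choose them so that restriction to $C$ induces $\psi$ on
$K^\perp=E_8$. Both fibres are weak del Pezzo surfaces of degree 1, on
which the anticanonical curve $C$ meets no $(-2)$-curve. A root is
effective up to sign exactly when it is trivial on $C$. So the
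$(-2)$-curves of the generic fibre span $\calR$.

The anticanonical model is a sextic in $\PP_\OO(3,2,1,1)$ \cite{De}.
Putting $C$ at infinity, we obtain an affine equation
$xyz+x^2-y^3+cz^5+\cdots$, where the omitted terms have weight less than
30. The special fibre is smooth along $C$. Hence $c$ is a unit, and the
singular points of the generic fibre are integral.

Since $\frac12+\frac13+\frac15-1=\frac1{30}$, rescaling the variables and
the equation makes the 4 displayed coefficients equal to 1. The only
monomials of weight between 26 and 29 are $yz^3,xz^2,y^2z$. They are
removed in this order by substitutions $x\mapsto x+c_1z^2$,
$y\mapsto y+c_2z$ and $x\mapsto x+c_3y$.
\end{proof}

Let $\pi$ be a uniformizer of $\OO$ and $k$ its residue field. Put
$A=\OO[[t]]$, with maximal ideal $\mathfrak m$, and
\[
N=t^{31}W(x/t^{15},y/t^{10},z/t^6)\equiv
N_0:=xyz+t(x^2+y^3+z^5)\pmod{t^6}.
\]

\subsection{A 2-adic deformation of 5 planes}

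Let $\Z/5$ permute cyclically the coordinates of
$\PP^3=\{y_0+\cdots+y_4=0\}$. Write $[m]$ for the sum of the 5 translates
of a form $m$, and set
\[
\Pi=y_0y_1y_2y_3y_4,\qquad G_0=[y_0^2y_2^2(y_0+y_4)],\qquad
G_1=[y_0^2y_2^2(y_0+y_1)].
\]
Near $P=(1:0:0:0:-1)$ we use the chart $(1:x:z:y:b)$, where
$b=-1-x-y-z$. Thus $\Pi=bxyz$. Modulo 2, the form $G_0$ restricts to
$b^3x^2$, $y^3$ and $z^5$ on the 3 axes.

An \emph{admissible transformation} of $A[[x,y,z]]$ is a map
\[
H\mapsto v\cdot H(xu_1+t\xi_1,\;yu_2+t\xi_2,\;zu_3+t\xi_3),
\qquad vu_1u_2u_3\equiv1\pmod t,
\]
where $v,u_i,\xi_i$ are power series. These maps form a group. It
preserves the set of series $xyz+tg$, as well as the orders of vanishing
of $g|_{t=0}$ on the axes.

\begin{lemma}\label{lem:formal}
There are an invariant quintic $G\equiv G_0\pmod{\mathfrak m}$ over $A$
and a series $\phi\in A$, with $\phi\equiv t^4\pmod{(\pi,t^5)}$ and
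$\phi(0)\ne0$, such that $xyz+t(G+\phi z^3)/b$ is an admissible transform
of $N$.
\end{lemma}
\begin{proof}
\noindent\textit{Step 1: a normal form in characteristic 2.}
In $k[[t,x,y,z]]$ consider the ideal
\[
\mathfrak K=(xyz)+t\,(x^2,y^3,z^5,xy^2,xz^3,yz^4,y^2z^2).
\]
It contains $t$ times every monomial in $x,y,z$ of weight at least 30. It
is generated by $N_0$ and by the derivatives of $N_0$ along
\[
x\partial_x,\quad y\partial_y,\quad z\partial_z,\quad ty\partial_z,\quad
tz^2\partial_y,\quad tz^3\partial_x,\quad tyz\partial_x.
\]
These fields have nonnegative weight, and substitutions along their
multiples preserve $\mathfrak K$. By removing terms one weight at a time,
we see that every series $xyz+tg\in\mathfrak K$ whose part of weight 31
is $N_0$ is an admissible transform of $N_0$.

\medskip
\noindent\textit{Step 2: an approximate solution.}
Modulo 2 and terms of degree at least 5,
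\[
G_0=x^2+x^3+x^2z+y^3+y^2z+yz^2+x^4+x^2z^2,\qquad
G_1=y^2+z^2+y^3+(x+y+z)^3.
\]
Put $\lambda=t+t^3$. In $\Pi+tG_0+t^3G_1$ substitute
$x\mapsto x+ty+\lambda z+(\lambda+\lambda^2)z^2$, and compute modulo
$(2,t^6)$, so that $\lambda^2=t^2$. Among the monomials in $x,y,z$ of
weight less than 30, those of degree at most 2 and $yz^3$ have
coefficient 0. With $\theta=t\lambda^2+t^3(1+\lambda^2)=t^5$, the
remaining coefficients are
\begin{gather*}
xz^2:\ \theta,\qquad z^3:\ (1+\lambda)\theta,\qquad
z^4:\ (\lambda+\lambda^2)\theta=0,\qquad y^2z:\ t^5(1+\lambda),\\
yz^2:\ \lambda+t+t^2\lambda^2+t^3(1+t)(1+\lambda^2)=t^5.
\end{gather*}
The result is therefore $t^5(z^3+xz^2+y^2z+yz^2)$ plus an element of
$\mathfrak K$ whose part of weight 31 is $N_0$. Apply Step~1 and lift the
transformation to $A$. We obtain an admissible transform $xyz+tg$ of $N$
with
\begin{equation}\label{eq:approx}
bg\equiv G_0+t^2G_1+t^4z^3+t^4(xz^2+y^2z+yz^2)\pmod{(\pi,t^5)}.
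\end{equation}

\medskip
\noindent\textit{Step 3: successive approximation.}
Let $\mathfrak j=(xy,yz,xz,x^2,y^3,z^5)\subset k[[x,y,z]]$. Modulo
$\mathfrak m$ we have $g=G_0/b$. By Nakayama's lemma, $\mathfrak j$ is
generated by $xy,yz,xz$ and the reductions of
\[
x\partial_xg-g,\qquad y\partial_yg-g,\qquad z\partial_zg-g.
\]
Let $c\in\mathfrak m$. Using admissible transformations with
$u_i\equiv1$, $\xi_i\equiv0\pmod c$ and $v=(u_1u_2u_3)^{-1}$, we can thus
add to $g$ any element of $c\,\mathfrak j$, modulo $c\,\mathfrak m$.

Furthermore, $k[[x,y,z]]/\mathfrak j$ is spanned by $z^3$ and the
invariant quintics. Indeed, $[y_0^4y_1]$ is a unit, and the classes of
\[
[y_0^3y_1y_2],\quad[y_0^2y_1y_2^2],\quad[y_0y_1y_2^3],\quad
[y_0^{4-j}y_2^jy_4]\quad(j=1,2,3)
\]
are $x$, $y^2$, $y+y^2$ and $z^j+z^{j+1}$.

Consequently, if $G+\phi z^3-bg$ has coefficients in an ideal
$\mathfrak b\subset\mathfrak m$, we can correct $G$, $\phi$ and the
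transformation by terms in $\mathfrak b$ so that it has coefficients in
$\mathfrak m\mathfrak b$. We start from \eqref{eq:approx}, with
$G=G_0+t^2G_1$, $\phi=t^4$ and $\mathfrak b=(\pi,t^4)$, and pass to the
limit. Since $xz^2+y^2z+yz^2\in\mathfrak j$, all the corrections to
$\phi$ can be taken in $(\pi,t^5)$.

\medskip
\noindent\textit{Step 4: the constant term.}
If $\phi(0)=0$, then $G|_{t=0}$ vanishes to order exactly 5 on the
$z$-axis. Its restriction to the line $y_1=y_3=0$ is then $cy_2^5$ with
$0\ne c\in\OO$. This takes opposite values at the vectors $(1,0,-1,0,0)$
and $(0,0,1,0,-1)$, which are translates of each other. That contradicts
invariance.
\end{proof}

\subsection{The classification and the sharp bound}

\begin{proof}[Proof of Theorem~\ref{thm:godeaux}]
Suppose that the torsion is cyclic. By Weierstrass preparation, $\phi$
has a root $t_0\in\overline\Q_2$ with $0<|t_0|<1$. Specialize $t$ to
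$t_0$ and put $Y=\{\Pi+t_0G=0\}$. At the fixed points
$(1,\zeta,\ldots,\zeta^4)$ of $\Z/5$ we have $\Pi=1$, so the action on
$Y$ is free.

The substitution of Lemma~\ref{lem:formal} specializes to an automorphism
of the open unit polydisc. By Lemma~\ref{lem:model}, the singular points
of $Y$ reducing to $P$ therefore form the configuration $\calR$.

Let $Q$ be any singular point of $Y$. Its reduction lies on one of the 10
double lines of $\Pi=0$. Choose integral affine coordinates which include
all the $y_i$ reducing to zero at $Q$. For such a $y_i$, at the point
$Q$,
\[
|t_0G|=|\Pi|=|y_i\partial_i\Pi|=|t_0y_i\partial_iG|<|t_0|.
\]
Hence $Q$ reduces to a zero of $G_0$. The double lines are the translates
of the $x$-axis and the $z$-axis, on which $G_0$ equals $y_4^3y_1^2$ and
$y_2^5$ modulo 2. The zeros of these forms are translates of $P$. So the
quotient of $Y$ has type $\calR$. An isomorphism $\overline\Q_2\simeq\C$
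gives the required complex surface.

Conversely, let $\calR$ be the type of $Y_0$, and suppose that
$E_8/\calR$ contains $(\Z/p)^2$. By the list of root sublattices of $E_8$
\cite{Dy}, either $p=2$ or $\calR=4A_2$. In the second case $Y$ has
exactly 20 cusps, which is excluded by \cite{BRR}. If $p=2$, then $S_0$
has 3 non-empty even sets, each the symmetric difference of the other
two. Their cardinalities are divisible by 4, and their union has at most
8 members. So the union consists of at least 6 disjoint curves, and one
of the sets has 4 members. On the resolution of $Y$ we find 30 disjoint
$(-2)$-curves containing an even set of 20, contrary to
Lemma~\ref{lem:even}.
\end{proof}

\begin{theorem}\label{thm:main}
If the canonical map of a surface of general type is Galois onto a
surface of positive geometric genus, then its degree is at most 6. This
bound is attained.
\end{theorem}
\begin{proof}
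The degree is at most 8 by \cite{BRR}. Propositions~\ref{prop:eight}
and~\ref{prop:galseven} exclude 8 and 7.

For sharpness take $\calR=A_1+A_2+A_5$, so that $E_8/\calR\simeq\Z/6$.
Let $Y\to Y_0$ be given by Theorem~\ref{thm:godeaux}. The group
$\Cl(Y_0)=\Pic(S_0)/\calR$ has an element of order 6. The 3 summands of
$\calR$ have no proper even overlattices, so they are primitive in $E_8$.
Hence this element generates the 3 local class groups. The associated
cyclic cover $X_0\to Y_0$ is therefore smooth, with $3+2+1$ points over
the singularities. The smooth locus of $Y_0$ has Euler number 0, so
$e(X_0)=K_{X_0}^2=6$ and $\chi(\OO_{X_0})=1$.

The surface $T=X_0\times_{Y_0}Y$ is a connected \'etale cover of $X_0$ of
degree 5. Thus $\chi(\OO_T)=5$, and $K_T$ is ample. Also $T\to Y_0$ is
Galois with group $\Z/30$. Since $b_2(Y_0)=1$, every invariant class in
$H^2(T,\C)$ is a multiple of $K_T$. If $\alpha$ were a nonzero
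holomorphic 1-form and an eigenvector of the group, then
$[\alpha\wedge\overline\alpha]$ would be a nonzero invariant class of
square zero. So $q(T)=0$ and $p_g(T)=4=p_g(Y)$. The canonical map of $T$
is therefore the cyclic cover $T\to Y\subset\PP^3$ of degree 6.
\end{proof}

\end{document}
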